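# TIME EVOLUTION OF THE DIRAC SEA IN THE FIELD OF MOVING POINT CHARGES

Claude

*Autonomous unpublished manuscript*

**Abstract.** Deckert, Dürr, Merkl and Schottenloher implemented the Dirac evolution in an external field between time-varying Fock spaces, for a class of potentials that excludes the Coulomb field. We prove their theorem for potentials with finitely many Coulomb singularities of arbitrary strength, carried by smooth, disjoint, timelike world lines. Liénard–Wiechert potentials are included without any cutoff. Two potentials induce the same polarization class exactly when their spatial parts agree and their scalar parts differ by a bounded function. The Furry picture gives the correct Fock representation if and only if all point charges are momentarily at rest.

*Keywords:* Second Quantized Dirac Equation; Moving Coulomb Singularities; Polarization Classes; Furry Picture.

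## 1 Introduction

### 1.1 The Problem and Earlier Results

On $\mathcal H=L^2(\mathbb R^3,\mathbb C^4)$ consider the Dirac Hamiltonian
$$H^A=\alpha\cdot(p-\vec A)+\beta m+A_0,\qquad p=-i\nabla,\quad m>0.$$
We write $\mathsf A$ for a potential on space-time and $A=(A_0,\vec A)$ for a time slice. The coupling constant is absorbed in the potential.

By the Shale–Stinespring theorem [SS65], the evolution $U^{\mathsf A}(t_1,t_0)$ lifts to the free Fock space exactly when its off-diagonal parts are Hilbert–Schmidt. Ruijsenaars [Rui77] showed that this fails in the presence of $\vec{\mathsf A}$. Fierz and Scharf [FS79] therefore let the Fock space vary with time; see also [LM96].

Deckert, Dürr, Merkl and Schottenloher [DDMS10] identified the relevant structure. To each $A\in C_c^\infty$ they attach a class $C(A)$ of polarizations. They prove that $U^{\mathsf A}(t_1,t_0)$ maps $C(\mathsf A(t_0))$ to $C(\mathsf A(t_1))$, and that $C(A)=C(A')$ if and only if $\vec A=\vec A'$. Deckert and Merkl [DM16] extended this to Cauchy surfaces, again for smooth, compactly supported potentials.

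These results do not cover the field of a point nucleus. It is noted in [DDMS10] that even their larger class of potentials misses the time-truncated Coulomb potential. At short distances this potential is as strong as the kinetic energy, so higher Born terms gain no decay in momentum. Already the static Coulomb vacuum lies outside the free Fock space [Kla80].

The closest results for singular potentials are of two kinds. Kato and Yajima [KY91] constructed the one-particle evolution for moving subcritical nuclei; see also [CSN20]. Baskin, Wrochna and Wunsch [BWW25] treat one fixed nucleus with a smooth time-dependent perturbation. They prove that the in and out vacua are Hadamard states away from the nucleus and that relative charge densities are locally integrable. We know of no earlier implementation theorem for accelerated point charges.

### 1.2 What is Proved Here

1. We construct polarization classes for potentials with moving Coulomb singularities and show that the evolution maps them to each other, with conservation of charge (Theorem 3.2). Any strength, any speed below that of light and any self-adjoint boundary condition at the singularities are allowed. Strengths below $\sqrt3/2$ may also depend on time, which covers the truncated Coulomb potential.
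2. We show that $C(A)=C(A')$ if and only if $\vec A=\vec A'$ and $A_0-A_0'$ is bounded (Theorem 3.9). Thus, unlike in the smooth case, the class detects part of the scalar potential.
3. We show that the negative spectral subspace of $H^A$ gives the correct representation exactly when no point charge moves (Theorem 3.11).
4. We prove gauge covariance (Theorem 3.12).

**The Setup.** Here is the idea. For a static Hamiltonian, $\operatorname{sgn}H=\frac i\pi\,\mathrm{p.v.}\!\int e^{-isH}\,ds/s$. In coordinates that move with the charges, the evolution $\mathcal U$ has a generator $L(t)$ with constant domain, and we consider
$$\frac i\pi\,\mathrm{p.v.}\!\int g(s)\,\mathcal U(t+s,t)\,\frac{ds}s$$
with a cutoff $g$. In the Heisenberg derivative of this operator, $1/s$ is replaced by the smooth quotient $(L(t+s)-L(t))/s$. The operator is therefore conserved up to Hilbert–Schmidt terms. A decomposition into dyadic shells around each charge then shows that, up to such terms, it does not depend on the history. No expansion in the Coulomb potential is made.

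The change of coordinates is that of [KY91]. Writing functions of an operator through its wave group goes back to [CGT82]. The formula above is related in spirit to adiabatic projectors [Sjö93] and to the microlocal spectrum condition [Rad96].

**Notation and tools.** The Schatten classes are $I_r$, with norms $\|\cdot\|_r$. We write $X\equiv Y$ for $X-Y\in I_2$. Bounded operators are denoted by $\mathcal B$, balls by $B(x,r)$ and indicator functions by $1_O$. We put $P(K,\mu)=1_{(-\infty,\mu)}(K)$, $\operatorname{sgn}0=1$ and $\langle\xi\rangle=(1+|\xi|^2)^{1/2}$.

As in [DDMS10], a *polarization* is a closed subspace $V$ of infinite dimension and codimension, with projection $P_V$. If $P_V-P_{V'}$ is compact, $\operatorname{charge}(V,V')$ is the index of $P_{V'}:V\to V'$. It is additive and constant along norm continuous deformations. We write $V\approx V'$ if $P_V\equiv P_{V'}$, and $V\approx_0V'$ if also $\operatorname{charge}(V,V')=0$. We use three known facts.

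**(F1)** If a unitary $U$ maps a $\approx_0$-class $C$ to a $\approx_0$-class $C'$, it lifts to a unitary map between any two infinite wedge spaces (Fock spaces) belonging to $C$ and $C'$. The lift is unique up to a phase [DDMS10, Section 2.3].

**(F2)** For bounded self-adjoint $X,Y$ and Lipschitz $F$, one has $\|F(X)-F(Y)\|_2\le\operatorname{Lip}(F)\|X-Y\|_2$ [BS03].

**(F3)** Let $K,K'$ be self-adjoint on the same domain $D$, with $\mu$ outside their spectra. If $K-K'$ is bounded and relatively compact, then $P(K,\mu)-P(K',\mu)$ is compact. Moreover, $P(K,\mu)$ is norm continuous in $K\in\mathcal B(D,\mathcal H)$; cf. [Les05]. For $\mu=0$ both statements follow from
$$\operatorname{sgn}K-\operatorname{sgn}K'=\frac1\pi\int(K+i\eta)^{-1}(K'-K)(K'+i\eta)^{-1}d\eta .$$
Indeed, the Cauchy–Schwarz inequality and interpolation bound the norm of this integral by $\|(K-K')K^{-1}\|^{1/2}\|(K-K')K'^{-1}\|^{1/2}$.

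## 2 Moving Point Charges

### 2.1 The Coulomb Operator

For real $\nu$, the operator $\alpha\cdot p+\nu/|x|$ on $C_c^\infty(\mathbb R^3\setminus0)$ has finite and equal deficiency indices. For $|\nu|<\sqrt3/2$ its closure is self-adjoint on $H^1$; see [GM19, Section 1]. We call these charges *light* and the others *heavy*. For each $\nu$ we fix an arbitrary self-adjoint extension $h_\nu$.

For $|v|<1$ let $\gamma=(1-|v|^2)^{-1/2}$ and $\Sigma_v=(1-\alpha\cdot v)^{1/2}$. Let $\Lambda_v$ be the linear map that stretches the direction of $v$ by $\gamma$ and fixes $v^\perp$. The boosted Coulomb potential and its matrix form are
$$A^{q,v,\nu}(x)=\frac{\gamma\nu}{|\Lambda_v(x-q)|}\,(1,v),\qquad W^{q,v,\nu}=A_0^{q,v,\nu}\,(1-\alpha\cdot v).$$
Put $(\mathcal L\psi)(y)=\Sigma_v\psi(q+\Lambda_v^{-1}y)$. The components of $\alpha$ across and along $v$ satisfy $\gamma\Sigma_v\alpha_\perp\Sigma_v=\alpha_\perp$ and $\Sigma_v\alpha_\parallel\Sigma_v=\alpha_\parallel-|v|$. Hence
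$$k_{q,v,\nu}:=\mathcal L^*h_\nu\mathcal L=(\alpha-v)\cdot p+W^{q,v,\nu}.\tag{2.1}$$
This *model operator* is self-adjoint on $\mathcal L^{-1}D(h_\nu)$.

**Lemma 2.1 (Model Operator).** *For every choice of extension, $k=k_{q,v,\nu}$ has the following properties.*

*(a) $H^1\subset D(k)$. Let $\psi\in D(k)$. If $\chi$ is smooth and bounded, with bounded gradient and $\chi(q)=0$, then $\chi\psi\in H^1$. For $\lambda>0$,*
$$\big\|1_{B(q,\lambda)}|x-q|\,\nabla\psi\big\|\le C\big(\lambda\|k\psi\|+\|1_{B(q,C\lambda)}\psi\|\big).\tag{2.2}$$

*(b) For each $c>0$, $\|1_{B(x,c\lambda)}(\lambda k+i)^{-1}\|_4$ is bounded uniformly in $x\in\mathbb R^3$ and $\lambda>0$.*

*(c) $\ker k=0$.*

*Proof.* Applying $\mathcal L$, we may take $q=v=0$. Let $h$ be the maximal Coulomb operator and $\|\cdot\|_h$ its graph norm.

(a) The first claim follows from Hardy's inequality and the density of $C_c^\infty(\mathbb R^3\setminus0)$ in $H^1$. Off the origin,
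$$\alpha\cdot p\,(\chi\psi)=\chi h\psi-\nu|x|^{-1}\chi\psi-i(\alpha\cdot\nabla\chi)\psi ,$$
and the right side is in $L^2$. No nonzero element of $H^{-1}(\mathbb R^3)$ is supported at a point, so the identity holds on $\mathbb R^3$. Thus $\chi\psi\in H^1$. Taking $\chi=x_i\zeta(x/\lambda)$ with a cutoff $\zeta$ gives (2.2).

(b) We first show that for some $\varepsilon\in(0,1)$,
$$\big\||x|^{-\varepsilon}\psi\big\|\le C\|\psi\|_h .\tag{2.3}$$
We may assume that $\psi$ is supported in $r=|x|\le1$. In polar coordinates $\alpha\cdot p=-i\alpha_r(\partial_r+(1-J)/r)$. The spin–orbit operator $J$ is self-adjoint, anticommutes with $\alpha_r$, and has spectrum $\mathbb Z\setminus0$ with finite multiplicities. With $u=r^{3/2}\psi$ and $u_1=i\alpha_rr^{3/2}h\psi$, both in $L^2(dr/r)$, we get
$$(r\partial_r-\Xi)u=ru_1,\qquad \Xi=\tfrac12+J-i\nu\alpha_r .$$
The operator $\Xi$ preserves the eigenspaces of $J^2$. On each of them the Mellin transform $\hat u(z)=\int r^{-z}u\,dr/r$ satisfies $(z-\Xi)\hat u(z)=\hat u_1(z-1)$.

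In the strip $|\operatorname{Re}z|\le1$, the inverse $(z-\Xi)^{-1}$ has norm at most $1$ on the subspace $|J|\ge|\nu|+3$. On the finite-dimensional complement it is rational. Choose $\varepsilon$ so that it has no pole in $0<\operatorname{Re}z\le\varepsilon$. Poles on the imaginary axis are cancelled, since $\hat u$ is square integrable there. So $\hat u$ lies in the Hardy space of $\operatorname{Re}z<\varepsilon$, that is, $r^{-\varepsilon}u\in L^2(dr/r)$. The closed graph theorem gives (2.3).

Let $\chi_n$ be a dyadic partition of unity near $0$, with $|x|\sim2^{-n}$ on $\operatorname{supp}\chi_n$. By (2.3) and the identity in (a),
$$\|\langle2^{-n}p\rangle\chi_n\psi\|\le C2^{-\varepsilon n}\|\psi\|_h .$$
The inequality $\|a(x)b(p)\|_4\le C\|a\|_{L^4}\|b\|_{L^4}$ [Sim05, Theorem 4.1] shows that $\chi_n:D(h)\to\mathcal H$ has $I_4$-norm $O(2^{-\varepsilon n})$. We sum over $n$ and use $H^1$-regularity away from $0$. This bounds $1_{B(x,c)}:D(h)\to\mathcal H$ in $I_4$, uniformly in $x$. The maximal operator is homogeneous, so scaling gives (b).

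(c) If $h\psi=0$, then $(z-\Xi)\hat u(z)=0$ on the imaginary axis, so $u=0$. ∎

### 2.2 The Class of Potentials

**Definition 2.2 (Admissible Potentials).** Let $q_j:\mathbb R\to\mathbb R^3$ be finitely many smooth curves with $q_i(t)\ne q_j(t)$ for $i\neq j$, and with velocities $v_j=\dot q_j$ satisfying $|v_j|<1$. Let each $\nu_j$ be either a real constant or a smooth function with values in $(-\sqrt3/2,\sqrt3/2)$. A real potential
$$\mathsf A(t)=\sum_jA^{q_j(t),v_j(t),\nu_j(t)}+\mathsf a(t)$$
is *admissible* if it is smooth off the world lines and satisfies the following on every bounded time interval $I$.

- **(A1)** For small $|x|$, all $n$ and all multi-indices $l$, one has $|\partial_t^n\partial_x^l[\mathsf a(t,q_j(t)+x)]|\le C_{n,l}|x|^{-|l|}$.
- **(A2)** On some set $I\times\{|x|>R\}$, the potential and all its derivatives are bounded. The electric field $\mathsf E=-\nabla\mathsf A_0-\partial_t\vec{\mathsf A}$ and all its derivatives are square integrable there.

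A *slice* is a potential $A=\mathsf A(t)$ with $\mathsf A$ admissible. Its *configuration* $z=z(t)$ is the set of triples $(q_j,v_j,\nu_j)$ with $\nu_j\ne0$ at that time. It can be read off from the unbounded part of $A$.

**Lemma 2.3 (Examples).** *The following potentials are admissible, also after adding an element of $C_c^\infty(\mathbb R^4,\mathbb R^4)$:*

*(a) $(\nu(t)/|x|,\,0)$ with smooth $\nu$ and $|\nu|<\sqrt3/2$;*

*(b) the sum of the retarded Liénard–Wiechert potentials of arbitrary constant charges on world lines as above, provided $\sup_{t\le0}|v_j|<1$ and $q_j^{(l)}\in L^2(-\infty,0)$ for all $l\ge2$.*

*Proof.* Part (a) is immediate. In (b) one charge contributes
$$\frac{\nu\,(1,v(t_r))}{R\,(1-n\cdot v(t_r))},\qquad R=t-t_r=|x-q(t_r)|,\quad n=\frac{x-q(t_r)}R .$$
Write $x=q(t)+r\omega$ with $|\omega|=1$, and $R=r\rho$. Then $\rho=|\omega+\rho\int_0^1v(t-\vartheta r\rho)\,d\vartheta|$. Since $1-n\cdot v>0$, the implicit function theorem makes $\rho$ and $r\mathsf A$ smooth in $(t,r,\omega)$ up to $r=0$. At $r=0$ they take the values for uniform motion. Hence $\mathsf a$ is smooth in $(t,r,\omega)$, which gives (A1).

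For large $|x|$ we have $R\sim|x|$. Each derivative of positive order is bounded by $CR^{-2}+CR^{-1}\sum_{l\ge2}|q^{(l)}(t_r)|$, with a finite sum. As $dx=R^2(1-n\cdot v)\,dt_r\,dn$, (A2) follows. ∎

### 2.3 Comoving Hamiltonians

**Definition 2.4.** For a configuration $z$, let $\mathcal K_z$ be the convex set of *comoving Hamiltonians*
$$K=H^0+\sum_jW^{q_j,v_j,\nu_j}+W-\tfrac12(w\cdot p+p\cdot w).$$
Here $W$ is a bounded Hermitian matrix function, and $w\in C_c^\infty(\mathbb R^3,\mathbb R^3)$ satisfies $|w|<1$ and $w(q_j)=v_j$. Outside some ball, $K$ is required to have the form $\alpha\cdot(p-\vec a)+\beta m$.

Choose cutoffs $\zeta_j$ with disjoint supports, equal to $1$ near $q_j$. The domain $D_z$ consists of all $\psi$ with $\zeta_j\psi\in D(k_{q_j,v_j,\nu_j})$ and $(1-\sum\zeta_j)\psi\in H^1$. By Lemma 2.1(a), it is independent of the cutoffs and invariant under bounded smooth scalar functions with bounded gradient. Light charges do not affect it.

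**Lemma 2.5 (Static Properties).** *(a) Every $K\in\mathcal K_z$ is self-adjoint on $D_z$, with discrete spectrum in $(-m,m)$.*

*(b) Let $K$ be a comoving Hamiltonian, or a model operator plus a bounded Hermitian matrix function. Then Lemma 2.1(b) holds for $K$ and $0<\lambda\le1$. For bounded $O$ one has $1_O(K+i)^{-2}\in I_2$. The group $e^{-itK}$ enlarges supports by at most $2|t|$.*

*Proof.* (a) Near $q_j$, $K$ agrees up to a bounded term with $k_{q_j,v_j,\nu_j}-\frac12(u\cdot p+p\cdot u)$, where $u$ is $w-v_j$ cut off to a ball of radius $r$. The perturbation is symmetric, since $u(q_j)=0$ removes the boundary term. By (2.2) its relative bound is $O(r)$. Away from the charges, $K$ agrees up to a bounded term with $\alpha\cdot p-\frac12(w\cdot p+p\cdot w)$, where the relative bound is at most $\sup|w|<1$.

By the Kato–Rellich theorem these local operators are self-adjoint for small $r$. Commutators with cutoffs are bounded, so a partition of unity shows that $K$ is symmetric and $D(K^*)=D_z$.

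By Lemma 2.1(b), a singular Weyl sequence tends to zero locally. For $\psi$ supported far out, $\|K\psi\|\ge m\|\psi\|$, because $\beta$ anticommutes with $\alpha$. This gives the spectral statement.

(b) The $I_4$ bound follows by localization. Put $R=(K+i)^{-1}$ and take a cutoff $\chi=1$ on $O$. Then
$$1_OR^2=1_OR\,\big(\chi R+[K,\chi]R^2\big)\in I_4\cdot I_4 .$$
The last claim follows as usual from $\frac d{dt}\langle\psi,\chi\psi\rangle=\langle\psi,(\partial_t\chi+(\alpha-w)\cdot\nabla\chi)\psi\rangle$, with $w=v$ for a model operator. ∎

### 2.4 One-Particle Time-Evolution

Let $\mathsf A$ be admissible. A *frame* consists of a vector field $w$ with $|w|<1$, a real function $\theta$ and a matrix function $\Omega$. They are smooth on $\mathbb R^4$ and have bounded support on bounded time intervals. Near the $j$-th world line we require
$$w=v_j-\Lambda_{v_j}^{-1}\dot\Lambda_{v_j}(x-q_j),\qquad\theta=1,\qquad\Omega=\Sigma_{v_j}^{-1}\dot\Sigma_{v_j}.$$
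Frames exist: cut these expressions off in thin tubes.

Let $\Phi_t$ be the flow of $w$ with $\Phi_0=\mathrm{id}$, and put
$$(T(t)\psi)(y)=M(t,y)\,\psi(\Phi_t(y)),\qquad\partial_tM=M\cdot\big(\Omega+i(1-\theta)\mathsf A_0\big)(t,\Phi_t(y)),\quad M(0,y)=1 .$$
Near $q_j(0)$ we have $T(t)=\mathcal L_j(0)^{-1}\mathcal L_j(t)$, where $\mathcal L_j(t)$ is the map in (2.1) for $(q_j(t),v_j(t))$. So $T(t)$ maps $D_{z(t)}$ onto $D:=D_{z(0)}$. Define
$$K(t)=\alpha\cdot(p-\vec{\mathsf A})+\beta m+\theta\mathsf A_0-\tfrac12(w\cdot p+p\cdot w)\in\mathcal K_{z(t)},$$
$$L(t)=T(t)\big(K(t)+Z(t)\big)T(t)^{-1},\qquad Z=i\Omega-\tfrac i2\operatorname{div}w .$$
By the chain rule, $\psi$ solves the Dirac equation off the world lines if and only if $\phi=T\psi$ solves $i\dot\phi=L\phi$. For large $|x|$,
$$L(t)=\alpha\cdot\Big(p-\vec{\mathsf A}(0)+\int_0^t\mathsf E\,ds\Big)+\beta m.\tag{2.4}$$

**Lemma 2.6 (Propagator).** *The map $t\mapsto L(t)\in\mathcal B(D,\mathcal H)$ is smooth. It generates a propagator $\mathcal U(t,s)$, strongly continuous on $\mathcal H$ and on $D$. The operators*
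$$U^{\mathsf A}(t,s)=T(t)^{-1}\mathcal U(t,s)T(s)$$
*are unitary and enlarge supports by at most $|t-s|$. They give the unique continuous solutions of the Dirac equation that stay in $D_{z(t)}$ with locally bounded graph norm. In particular they do not depend on the frame.*

*Proof.* Near a charge, conjugate $L(t)$ by $\mathcal L_j(0)$. By (2.1) the result is the sum of $\gamma_j\Sigma_{v_j}^2h_{\nu_j}$, a combination of the operators $y_i\partial_l$ with coefficients smooth in $t$, and a matrix function. All $t$-derivatives of the latter are bounded by (A1). Smoothness follows from (2.2), together with Hardy's inequality if $\nu_j$ varies. Elsewhere we use (A2) and $H^1$-regularity.

The operator $TKT^{-1}$ is self-adjoint for the norm $\|T(t)^{-1}\cdot\|$, whose logarithm is locally Lipschitz in $t$, uniformly in the vector. Since $Z$ is bounded, $\pm iL(t)$ are stable families of generators [Kat70, Section 3]. A stable $C^1$ family with constant domain has a propagator with the stated continuity, satisfying $\partial_t\mathcal U=-iL(t)\mathcal U$ and $\partial_s\mathcal U=i\,\mathcal UL(s)$ on $D$ [Paz83, Theorem 5.4.8].

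For any solution in the stated class, $\phi=T\psi$ is locally bounded in $D$ and locally Lipschitz in $\mathcal H$. Differentiating in the variable $\phi$ and using the symmetry of $K(t)$ gives, for smooth scalar weights $\chi$,
$$\tfrac d{dt}\langle\psi,\chi\psi\rangle=\langle\psi,(\partial_t\chi+\alpha\cdot\nabla\chi)\psi\rangle .$$
This yields unitarity, uniqueness and the propagation speed. ∎

## 3 Application to the External Field Problem

### 3.1 Evolution of the Polarization Classes

Let $A$ be a slice and $q\in\mathbb R^3$. If $q$ carries a nonzero charge, let $v,\nu$ be its velocity and strength; otherwise put $v=0$, $\nu=0$. Write $k_q=k_{q,v,\nu}$ and $A^q=A^{q,v,\nu}$. With $\alpha^\perp(\xi)=\alpha-\xi(\alpha\cdot\xi)/|\xi|^2$ define
$$G_q=\operatorname{sgn}k_q+\big(\beta m-(\vec A-\vec A^q)(x)\cdot\alpha^\perp(p)\big)\langle p\rangle^{-1}.$$
We only use $1_OG_q$ for small neighbourhoods $O$ of $q$; this operator is bounded. At infinity put
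$$G_\infty=\operatorname{sgn}K^\infty,\qquad K^\infty=\alpha\cdot(p-\vec A^\infty)+\beta m,$$
where $\vec A^\infty$ is smooth and equals $\vec A$ outside a ball.

**Definition 3.1 (Induced Classes).** Let $\bar C(A)$ be the set of polarizations $V$ such that, for every choice of $\vec A^\infty$, every $q\in\mathbb R^3\cup\{\infty\}$ has a neighbourhood $O$ with
$$1_O(1-2P_V)\equiv1_OG_q .$$

This set depends only on $\vec A$ and $z$. By compactness of $\mathbb R^3\cup\{\infty\}$, it is a $\approx$-class as soon as it is nonempty.

**Theorem 3.2 (Time-Evolution with Point Charges).** *For every slice $A$ the set $\bar C(A)$ is nonempty. One can select $\approx_0$-classes $C(A)\subset\bar C(A)$, depending only on $\vec A$ and $z$, such that*
$$U^{\mathsf A}(t_1,t_0)\,C(\mathsf A(t_0))=C(\mathsf A(t_1))$$
*for all admissible $\mathsf A$ and all $t_0,t_1$. For $A\in C_c^\infty$, $C(A)$ is the class of [DDMS10].*

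Fix a frame and write $U=U^{\mathsf A}$. Fix a real even $g\in C_c^\infty(-1,1)$ with $g(0)=1$ and $\hat g\ge0$. The function
$$f(e)=\frac i\pi\,\mathrm{p.v.}\!\int g(s)\exp(-ise)\frac{ds}s$$
is odd and strictly increasing, and $f-\operatorname{sgn}$ decays rapidly. On $D_{z(t)}$ define
$$S(t)=\frac i\pi\,\mathrm{p.v.}\!\int g(s)\,T(t)^{-1}\,\mathcal U(t+s,t)\,T(t)\,\frac{ds}s .$$
The integrand contains only $T(t)^{-1}T(t+s)U(t+s,t)$, so $S(t)$ does not depend on the origin of time. Lemma 3.5 shows that it is bounded. Put $X(t)=\frac12(S(t)+S(t)^*)$.

The proof rests on three statements: $X$ is almost conserved (Lemma 3.4), it is a compact perturbation of $f(K)$ (Lemma 3.5), and its sign has the required local form (Lemma 3.7). Lemmas 3.3 and 3.6 supply the estimates. We first put these together.

*Proof of Theorem 3.2 for the classes $\bar C$.* Let $V(t)$ be the range of $P(X(t),0)$. By Lemmas 3.5 and 2.5, zero is not in the essential spectrum of $X(t)$, and
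$$P_{V(t)}-P(K(t),0)\ \text{ is compact.}\tag{3.1}$$
By Lemma 3.7, $V(t)\in\bar C(\mathsf A(t))$. By Lemma 3.4, $U(0,t)X(t)U(t,0)\equiv X(0)$. On the spectra of these two operators $1_{(-\infty,0)}$ agrees with a Lipschitz function. So (F2) gives $U(t,0)V(0)\approx V(t)$. The charge is treated in Subsection 3.2. ∎

For $0<\lambda\le1$, let $D_\lambda$ be $D$ with the norm $\|\phi\|_{D_\lambda}=(\|\phi\|^2+\lambda^2\|K(0)\phi\|^2)^{1/2}$. Constants below are independent of $\lambda$ and locally uniform in time.

**Lemma 3.3 (Smoothing).** *Fix $c>0$. Let $b\in C_c^\infty((-1,1),\mathcal B(D_\lambda,\mathcal H))$ annihilate every $\phi$ that vanishes on $B(x,c\lambda)$. Then, uniformly in $x$,*
$$\Big\|\int b(s)\,\mathcal U(t+\lambda s,t)\,ds\Big\|_1\le C\|b\|_{C^5}.$$
*The same holds for the groups $e^{-i\lambda sK}$ of Lemma 2.5(b), with $D=D(K)$.*

*Proof.* Put $\mathcal V(s)=\mathcal U(t+\lambda s,t)$ and $R(s)=(\lambda L(t+\lambda s)+i\kappa)^{-1}$, with fixed $\kappa>1+\sup\|Z\|$. By Lemma 2.6, $R$ and its derivatives are uniformly bounded in $\mathcal B(\mathcal H,D_\lambda)$.

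Take $\chi=1$ on $B(x,c\lambda)$, supported in the doubled ball, with $|\nabla\chi|\le C/\lambda$. Then $\Gamma=[\lambda L,\chi]$ is a matrix function with uniformly bounded $s$-derivatives. On $D$,
$$b\mathcal V=b\chi\mathcal V=bR\big(i\chi(\partial_s+\kappa)+\Gamma\big)\mathcal V .$$
Integration by parts gives
$$\int b\mathcal V=\int b_1\mathcal V,\qquad b_1=i\big((\kappa-\partial_s)(bR)\big)\chi+bR\,\Gamma .\tag{3.2}$$
Now $b_1$ is bounded on $\mathcal H$ and $b_1=b_11_{B(x,2c\lambda)}$. By Lemma 2.5(b), $1_{B(x,2c\lambda)}R$ and its derivatives are uniformly bounded in $I_4$. Repeating the step four times, with doubled balls, gives coefficients in $I_4$, $I_2$, $I_{4/3}$ and $I_1$. The proof for a constant generator is identical. ∎

**Lemma 3.4 (Conservation).** $\|U(0,t_1)S(t_1)U(t_1,0)-S(0)\|_2\le C|t_1|$.

*Proof.* On $D$,
$$\partial_t\big[\mathcal U(0,t)\,\mathcal U(t+s,0)\big]=-i\,\mathcal U(0,t)\big(L(t+s)-L(t)\big)\mathcal U(t+s,0).$$
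Hence the difference in the lemma equals
$$\frac1\pi\int_0^{t_1}\mathcal U(0,t)\Big[\int b_t(s)\,\mathcal U(t+s,t)\,ds\Big]\mathcal U(t,0)\,dt,\qquad b_t(s)=g(s)\frac{L(t+s)-L(t)}s .$$
The function $b_t$ is smooth. Apply Lemma 3.3 with $\lambda=1$ to $1_Qb_t$, where $Q$ runs through a tiling by unit cubes. The squared $I_2$-norm of the bracket is at most $C\sum_Q\|1_Qb_t\|_{C^5}^2$. By (2.4), distant cubes involve only $\mathsf E$ and its time derivatives. The sum is therefore finite by (A2) and Sobolev's inequality. ∎

From now on $S=S(0)$, $X=X(0)$, $K=K(0)$ and $A=\mathsf A(0)$, and $\lambda$ runs through $1,\frac12,\frac14,\dots$. Put $g_1(s)=(g(s)-g(2s))/s$, $f_1(e)=f(e)-f(e/2)$ and
$$S^{(\lambda)}=\frac i\pi\,\mathrm{p.v.}\!\int g(s)\,\mathcal U(\lambda s,0)\frac{ds}s,\qquad S_\lambda=S^{(\lambda)}-S^{(\lambda/2)}=\frac i\pi\int g_1(s)\,\mathcal U(\lambda s,0)\,ds .$$
On $D$ we have $S=\sum S_\lambda$ and $f(K)=\sum f_1(\lambda K)$. Both $S_\lambda$ and $f_1(\lambda K)$ enlarge supports by at most $2\lambda$. Since $g_1$ is smooth, Lemma 3.3 makes them trace class after multiplication by the indicator of a bounded set.

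**Lemma 3.5 (Dyadic Estimates).** *(a) $S$ is bounded and $S-f(K)$ is compact.*

*(b) Let $q\in\mathbb R^3$ and $v=w(0,q)$. Let $\nu$ be the charge at $q$, possibly zero, and $k=k_{q,v,\nu}$. Then*
$$\big\|1_{B(q,10\lambda)}\big(S_\lambda-f_1(\lambda k)\big)\big\|_2\le C\lambda^{1/4}.$$

*Proof.* (a) For $|t|\le\lambda$ we have $\|(L(t)-K)\phi\|\le C\|\phi\|_{D_\lambda}$. Duhamel's formula gives
$$\|(S_\lambda-f_1(\lambda K))\phi\|\le C\lambda\|\phi\|_{D_\lambda}.\tag{3.3}$$
Let $\Pi$ be the spectral projection of $K$ onto $|\lambda K|>\lambda^{-1/2}$. On the range of $1-\Pi$, (3.3) is $O(\lambda^{1/2})\|\phi\|$. Also $\|f_1(\lambda K)\Pi\|\le C\lambda^{1/2}$.

To bound $S_\lambda\Pi$, use (3.2) with $b=g_1$ and $\chi=1$. The term containing $\partial_sR$ has norm $O(\lambda)$. The other terms contain $R\mathcal V$, whose adjoint is
$$U(0,t)\big(\lambda K(t)+\lambda Z(t)^*-i\kappa\big)^{-1}T(t)^*,\qquad t=\lambda s .$$
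This maps $\mathcal H$ boundedly into $D_\lambda$. Hence $\|S_\lambda\Pi\|\le C\lambda^{1/2}$.

So $\sum(S_\lambda-f_1(\lambda K))$ converges in norm. Each term is compact when cut off to a ball. Its part outside a large ball is small in norm, by Duhamel's formula, finite propagation speed and (2.4), since $\mathsf E\to0$ at infinity. This proves (a).

(b) By Lemma 3.3 the trace norm is $O(1)$. It suffices to show that the operator norm is $O(\lambda^{1/2})$ for small $\lambda$. Write $B=B(q,10\lambda)$, and fix a cutoff $\chi$ equal to $1$ near $q$ and vanishing near the other charges.

Near $q$, $K-k$ equals $-(w-v)\cdot p$ plus a bounded term. By (2.2),
$$\|1_{B(q,12\lambda)}(L(t)-k)\phi\|\le C\|\phi\|_{D_\lambda},\qquad|t|\le\lambda .$$
Differentiate $1_Be^{-i(t-t')k}\chi\,\mathcal U(t',0)\phi$ in $t'$ and use finite propagation speed. This gives (3.3) for $1_B(S_\lambda-f_1(\lambda k))$.

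Finally $1_Bf_1(\lambda k)=1_Bf_1(\lambda k)\chi$, and $\chi f_1(\lambda k)$ maps $\mathcal H$ boundedly into $D_\lambda$. So $\|1_Bf_1(\lambda k)\Pi\|\le C\lambda^{1/2}$, and we conclude as in (a). ∎

Away from the charges we use geometric optics [Lax57]. Consider triples $\tau=(W,Y,\eta)$ of smooth functions of the following kind:

- $W$ is a Hermitian matrix function on $[-1,1]\times\bar B(0,3)$;
- $Y:[-1,1]\to\mathbb R^3$ satisfies $Y(0)=0$ and $|\dot Y|\le1-\delta$, for a fixed $\delta>0$;
- $\eta\in C_c^\infty(-1,1)$ is matrix valued, with $\eta(0)=1$.

Let $\Psi_\xi$ be the matrix solution of $i\partial_s\Psi=(\alpha\cdot p+W)\Psi$ with $\Psi_\xi(0,y)=e^{iy\cdot\xi}$. Finite propagation speed determines it along $Y$. Put
$$\sigma_\tau(\xi)=\frac i\pi\,\mathrm{p.v.}\!\int\eta(s)\,\Psi_\xi(s,Y(s))\,\frac{ds}s .$$
Let $\omega=\xi/|\xi|$, $\pi_\pm=\frac12(1\pm\alpha\cdot\omega)$ and $W_{\rm odd}=\pi_+W\pi_-+\pi_-W\pi_+$.

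**Lemma 3.6 (Symbol).** *Define $r_\tau$ by*
$$\sigma_\tau(\xi)=1_{|\xi|\ge1}\big(\alpha\cdot\omega+|\xi|^{-1}W(0,0)_{\rm odd}\big)+r_\tau(\xi).$$
*There is an integer $N$ such that, on sets of triples bounded in $C^N$,*
$$|r_\tau(\xi)-r_{\tau'}(\xi)|\le C\,\|\tau-\tau'\|_{C^N}\,\langle\xi\rangle^{-2}.$$

*Proof.* Multiply $W$ and the initial value by a fixed $\zeta\in C_c^\infty(B(0,3))$ equal to $1$ on $B(0,2)$. This does not change $\sigma_\tau$. The principal value is bounded by the $C^1$-norm of its numerator. For $|\xi|\le1$ the claim therefore follows from energy estimates in Sobolev spaces.

For $|\xi|\ge1$ put $\mathcal D=i\partial_s-\alpha\cdot p-W$ and write
$$\Psi_\xi=\sum_\pm e^{i(y\cdot\xi\mp s|\xi|)}\sum_{n=0}^6|\xi|^{-n}a_n^\pm(s,y,\omega)+\rho .$$
Starting from $a_{-1}^\pm=0$, the amplitudes are determined by
$$\pi_\mp a_n^\pm=\mp\tfrac12\pi_\mp\mathcal Da_{n-1}^\pm,\qquad\pi_\pm\mathcal Da_n^\pm=0,\qquad(a_n^++a_n^-)|_{s=0}=\delta_{n0}\,\zeta .$$
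The middle equation is a linear ordinary differential equation for $\pi_\pm a_n^\pm$ along the lines with velocity $\pm\omega$. At $s=0$ and near $y=0$ we find
$$a_0^\pm=\pi_\pm,\qquad\pi_\mp a_1^\pm=\pm\tfrac12\pi_\mp W\pi_\pm,\qquad\text{hence}\quad a_1^\pm=\pm\tfrac12W_{\rm odd}.$$
The remainder $\rho$ has zero initial value and source $-|\xi|^{-6}\sum_\pm e^{i(y\cdot\xi\mp s|\xi|)}\mathcal Da_6^\pm$. The energy estimate in $H^4$ and the equation give $\|\rho\|_{C^2}\le C|\xi|^{-2}$.

In each oscillating term substitute $u=s\mp\omega\cdot Y(s)$, for which $du/ds\ge\delta$. The term becomes $|\xi|^{-n}$ times
$$\frac i\pi\,\mathrm{p.v.}\!\int e^{\mp i|\xi|u}c(u)\frac{du}u=\pm c(0)+O\big(\|c\|_{C^3}|\xi|^{-2}\big),$$
where $c\in C_c^\infty(-2,2)$ and $c(0)=a_n^\pm(0,0,\omega)$. The error is linear in $c$; it is a tail integral of $\hat c$. The values $c(0)$ for $n=0,1$ give the two displayed terms of $\sigma_\tau$.

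It remains to compare two triples. Differences of amplitudes and of remainders solve the same linear equations, with additional sources controlled by $W-W'$. Inversion of $s\mapsto u$ and composition with $Y$ are Lipschitz on bounded sets, at the cost of one derivative. So for large $N$, both $c\in C^3$ and $|\xi|^2\eta\,\rho(\cdot,Y(\cdot))\in C^1$ are Lipschitz functions of $\tau\in C^N$, uniformly in $\xi$. ∎

**Lemma 3.7 (Local Form).** *The range of $P(X,0)$ belongs to $\bar C(A)$.*

*Proof.* Recall that the operator with symbol $a(x,\xi)$ has $I_2$-norm $(2\pi)^{-3/2}\|a\|_{L^2}$.

*Step 1: $1_OS\equiv1_OG_q$ for a small ball $O$ around $q\in\mathbb R^3$.* Take $v,\nu,k$ as in Lemma 3.5(b). Then $\operatorname{sgn}k=\operatorname{sgn}k_q$, since for $\nu=0$ both equal $\alpha\cdot p/|p|$. Let $O=B(q,20\lambda_0)$ with $\lambda_0$ small, and let $O_\lambda=\{10\lambda\le|x-q|<20\lambda\}$. Rearranging the dyadic sums gives
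$$1_O\big(S-f(k)\big)=\sum_{\lambda\le\lambda_0}1_{O_\lambda}\big(S^{(\lambda)}-f(\lambda k)\big)+\sum_{\lambda\le1}1_{O\cap B(q,10\lambda)}\big(S_\lambda-f_1(\lambda k)\big).$$
The second sum converges in $I_2$ by Lemma 3.5(b).

For $x\in O_\lambda$ the relevant domain of dependence avoids the world lines. So $S^{(\lambda)}$ has there the symbol $\sigma_\tau(\lambda\xi)$, where
$$W(s,y)=\lambda(\beta m+\mathsf A_0-\alpha\cdot\vec{\mathsf A})(\lambda s,x+\lambda y),\quad Y(s)=\frac{\Phi_{\lambda s}(x)-x}\lambda,\quad\eta(s)=g(s)M(\lambda s,x).$$
Likewise $f(\lambda k)$ has the symbol $\sigma_{\tau'}(\lambda\xi)$, where
$$W'(s,y)=\lambda W^{q+\lambda sv,v,\nu}(x+\lambda y),\qquad Y'(s)=sv,\qquad\eta'=g .$$
By homogeneity of the Coulomb potential and (A1), these triples are bounded in $C^N$ and differ by $O(\lambda)$.

The odd parts of $1,\beta,\alpha$ are $0,\beta,\alpha^\perp$. By Lemma 3.6 the difference of the symbols is
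$$1_{\lambda|\xi|\ge1}\,|\xi|^{-1}\big(\beta m-(\vec A-\vec A^q)(x)\cdot\alpha^\perp(\xi)\big)+O\big(\lambda\langle\lambda\xi\rangle^{-2}\big).$$
The error term has squared $L^2(d\xi)$-norm $O(1/\lambda)$. So does $1_{\lambda|\xi|\ge1}|\xi|^{-1}-\langle\xi\rangle^{-1}$. The shells have volume $O(\lambda^3)$, so these errors are square summable. Finally, $1_Of(k)\equiv1_O\operatorname{sgn}k$ by Lemma 2.5(b).

*Step 2: passage to $\operatorname{sgn}X$.* Let $A'=A^q+\zeta(A-A^q)$, with a narrow cutoff $\zeta=1$ near $q$. The operator $K'=H^{A'}-v\cdot p$ is $k$ plus a bounded term. The potential $A'(x-vt)$ is admissible. It has a frame with $w=v$, $\theta=1$, $\Omega=0$ on $|x-q-vt|\le1$, and its operator $S'$ satisfies $1_{B(q,1)}S'=1_{B(q,1)}f(K')$. Applying Step 1 to both potentials, and shrinking $O$, gives
$$1_OS\equiv1_OG_q\equiv1_Of(K').$$
The parts of $S$ and $f(K')$ between a bounded set and a set at positive distance from it are trace class, since only finitely many dyadic terms contribute. Take balls $O''\Subset O'\Subset O$ around $q$. Then $(S-f(K'))1_{O'}\equiv0$. Taking adjoints yields $1_{O'}X\equiv1_{O'}f(K')$. With Lemma 2.5(b),
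$$1_{O''}X^2\equiv1_{O''}f(K')1_{O'}X\equiv1_{O''}f(K')^2\equiv1_{O''}.\tag{3.4}$$
Since $\operatorname{sgn}X-X=(1-X^2)\operatorname{sgn}X\,(1+|X|)^{-1}$, we obtain $1_{O''}\operatorname{sgn}X\equiv1_{O''}G_q$.

*Step 3: infinity.* Put $X'=f(K^\infty)$ and $O^R=\{|x|>R\}$. For large $|x|$, apply Lemma 3.6 with $Y=0$ and $\eta=g$ to (2.4) and to $K^\infty$. The potentials agree at time zero. So the symbols of $S$ and $X'$ differ by at most
$$C\,\|\mathsf E\|_{C^N([-1,1]\times B(x,3))}\,\langle\xi\rangle^{-2}.$$
This is square integrable by (A2), hence $1_{O^R}(S-X')\equiv0$ for large $R$.

The operators $S,S^*,X'$ enlarge supports by at most $2$. It follows that $1_{O^{R+2}}(X-X')\equiv0$ and $1_{O^{R+4}}(X^2-X'^2)\equiv0$. On the remaining ball, both squares equal $1$ modulo $I_2$, by (3.4) and Lemma 2.5(b). Thus $X^2\equiv X'^2$.

Choose a Lipschitz function $F$ equal to $e^{-1/2}$ at all nonzero points $e$ of the spectra of $X^2$ and $X'^2$. As $\ker X$ is finite dimensional, (F2) gives
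$$1_{O^{R+2}}\operatorname{sgn}X\equiv1_{O^{R+2}}XF(X^2)\equiv1_{O^{R+2}}X'F(X'^2)=1_{O^{R+2}}G_\infty .$$

Finally, near an uncharged point $1_O\operatorname{sgn}X$ is a compact perturbation of $1_O\,\alpha\cdot p/|p|$. So $P(X,0)$ has infinite rank and corank. ∎

### 3.2 The Charge

We now select $C(A)$ inside $\bar C(A)$ by spectral flow. For the relation between spectral flow and charge creation in the smooth setting, compare [BSt19].

A *counting function* of $K\in\mathcal K_z$ is an integer valued function $N$ on $(-m,m)\setminus\operatorname{spec}K$ such that $N(\mu')-N(\mu)$ is the number of eigenvalues in $(\mu,\mu')$, with multiplicity. It is unique up to an additive integer.

Call a family of comoving Hamiltonians *continuous* if, locally in the parameter, it is similar to a norm continuous family in $\mathcal B(D,\mathcal H)$ with fixed $D$. Riesz projections show that the eigenvalues then move continuously. So the counting functions form a covering of the parameter space with fibre $\mathbb Z$. A section is continuous when $N(\mu)$ is locally constant wherever it is defined.

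For a slice $A$, let $\mathcal K(A)$ be the convex set of those $K\in\mathcal K_z$ that equal $\alpha\cdot(p-\vec A)+\beta m$ outside a ball.

**Lemma 3.8 (Counting).** *(a) For $K\in\mathcal K(A)$, $V\in\bar C(A)$ and $|\mu|<m$, the difference $P_V-P(K,\mu)$ is compact.*

*(b) One can assign a counting function $N_K$ to every comoving Hamiltonian, with $N_{H^0}=0$, continuously along segments in each $\mathcal K_z$ and along the paths $t\mapsto K(t)$ of all frames.*

*Proof.* (a) Let $A=\mathsf A(0)$. By (3.1) the claim holds for the operator $K(0)$ of any frame. Suppose first that $\nu_j(0)\ne0$ for all world lines.

Let $w$ be the vector field of $K$, and $w^0$ that of some frame at time zero. Put $w_r=w+\zeta_r(w^0-w)$, where $\zeta_r$ cuts off to the $r$-neighbourhoods of the charges. Then $w_r$ is again the time zero field of a frame. Let $K_r$ be $K$ with $w$ replaced by $w_r$. It differs from the $K(0)$ of that frame by a bounded, compactly supported function. By (F3), the claim holds for $K_r$. By (2.2) and local compactness, $K_r\to K$ in $\mathcal B(D_z,\mathcal H)$ as $r\to0$. So (F3) gives the claim for $K$.

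In general, cut $\mathsf A$ off in thin tubes around the world lines with $\nu_j(0)=0$. This removes these lines and leaves $\mathcal K(A)$ unchanged. By the first case, all $P(K,\mu)$ with $K\in\mathcal K(A)$ are compact perturbations of each other. Now use (3.1) for the original potential.

(b) Fix a list of heavy charges. Their positions and velocities form a simply connected manifold, since the diagonals have codimension three. On it consider the standard family
$$K_z^{\rm st}=H^0+\sum_j\zeta_jW^{q_j,v_j,\nu_j}-\tfrac12(w\cdot p+p\cdot w),\qquad w=\sum_j\zeta_jv_j .$$
Here $\zeta_j=\zeta((x-q_j)/\rho)$ and $1/\rho=1+\sum_{i\ne j}|q_i-q_j|^{-1}$. The fixed cutoff $0\le\zeta\le1$ is supported in $B(0,\frac12)$ and equals $1$ near $0$.

This family is continuous. Indeed, near $z_0$ extend the maps $\mathcal L_j(z_0)^{-1}\mathcal L_j(z)$, smoothly in $z$, by changes of variables and matrix factors that are trivial outside small balls. The computation in Lemma 2.6 then applies.

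The covering is therefore trivial, and we choose a section, with $N_{H^0}=0$ for the empty list. Permutations of equal charges shift the section by a homomorphism from a finite group to $\mathbb Z$. Such a homomorphism vanishes, so the section does not depend on the labelling.

Connect an arbitrary $K$ to a standard operator in two stages. First subtract $\vartheta\sum_{\rm light}\zeta(x-q_j)W^{q_j,v_j,\nu_j}$, with $\vartheta$ running from $0$ to $1$. Then follow the segment to the standard operator of the heavy charges. The domain is constant along this path. Define $N_K$ by continuation along it.

If $K$ runs through a segment or a path $K(t)$, these paths form a continuous two-parameter family; in the second case conjugate by $T(t)$ as in Lemma 2.6. Homotopy lifting proves (b). ∎

*End of the proof of Theorem 3.2.* For $V\in\bar C(A)$ and $K\in\mathcal K(A)$ put
$$\operatorname{ch}_A(V)=\operatorname{charge}\big(V,\operatorname{range}P(K,\mu)\big)+N_K(\mu).$$
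This is independent of $\mu$. By (F3) and Lemma 3.8 it is constant along segments in $\mathcal K(A)$, hence independent of $K$. Define
$$C(A)=\{V\in\bar C(A):\operatorname{ch}_A(V)=0\}.$$
This is a $\approx_0$-class depending only on $\vec A$ and $z$.

To prove conservation, let $\hat K(t)=U(0,t)K(t)U(t,0)$, which is self-adjoint on $D$. Then
$$\operatorname{ch}_{\mathsf A(t)}(U(t,0)V)=\operatorname{charge}\big(V,\operatorname{range}P(\hat K(t),\mu)\big)+N_{K(t)}(\mu).$$
By (F3) and Lemma 3.8(b), this is constant provided $\hat K$ is continuous in $\mathcal B(D,\mathcal H)$. We have
$$\hat K(t)=\mathcal U(0,t)\big(L(t)-T(t)Z(t)T(t)^{-1}\big)\mathcal U(t,0).$$
With $R=(L+i\kappa)^{-1}$, the derivative of $\mathcal U(0,t)R(t)\,\mathcal U(t,0)$ is $\mathcal U(0,t)\dot R(t)\,\mathcal U(t,0)$. This is locally bounded in $\mathcal B(\mathcal H,D)$. Taking inverses shows that the term with $L$ is locally Lipschitz. The operator $TZT^{-1}\mathcal U(t,0):D\to\mathcal H$ is compact and norm continuous. It stays norm continuous after multiplication by the strongly continuous $\mathcal U(0,t)$. This proves conservation.

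Clearly $C(0)$ is the class of the free negative spectral subspace. Any $A\in C_c^\infty$ is reached from $0$ by some $\mathsf A\in C_c^\infty(\mathbb R^4,\mathbb R^4)$. Both $C(A)$ and the class of [DDMS10] are the image of $C(0)$ under this evolution, so they agree. ∎

### 3.3 Identification of the Classes

**Theorem 3.9 (Identification).** *For slices $A,A'$ the following are equivalent:*

*(a) $C(A)=C(A')$;*

*(b) $\bar C(A)=\bar C(A')$;*

*(c) $\vec A=\vec A'$, and $A_0-A_0'$ is bounded.*

*Proof.* Condition (c) says that the vector potentials and the configurations agree. So (c)⇒(a)⇒(b).

Assume (b). Then $1_OG_q\equiv1_OG_q'$ near every $q$. If $q$ is uncharged for both slices, the symbol $1_O(\vec A-\vec A')(x)\cdot\alpha^\perp(\xi)\langle\xi\rangle^{-1}$ must be square integrable. This forces $\vec A=\vec A'$ on $O$. Hence $\vec A=\vec A'$, and by homogeneity $\vec A^q=\vec A'^q$ for every $q$.

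Now fix any $q$, say $q=0$, and let $k,k'$ be the two operators $k_q$. Then $1_O(\operatorname{sgn}k-\operatorname{sgn}k')$ is compact. We apply Lemma 3.10 below with $H=k'$ and $G=\operatorname{sgn}k'$.

If $\vec A^q=0$, then $v=v'=0$ and $k-k'=(\nu-\nu')/|x|$. The lemma gives $\nu=\nu'$.

If $\vec A^q\ne0$, then $v$ and $v'$ are parallel and $|\Lambda_vx|/|\Lambda_{v'}x|$ is constant. Hence $(v',\nu')=\pm(v,\nu)$. For the minus sign a direct computation gives
$$[k,k']=2i\,\alpha\cdot\big(\nabla A_0^q-v\,(v\cdot\nabla A_0^q)\big).$$
This matrix function is invertible and tends to zero at infinity, contradicting the lemma. So the configurations agree. ∎

The lemma uses the familiar conflict between positive energy and strict localization [HR80].

**Lemma 3.10 (Rigidity).** *Let $k=k_{0,v,\nu}$ and let $O$ be a ball around $0$. Let $H_1$ be a symmetric differential expression with smooth coefficients on $\mathbb R^3\setminus0$ that scales like $p$. Let $H$ be a self-adjoint operator that acts on $C_c^\infty(O\setminus0)$ as $H_1$ plus a bounded term. Suppose that a bounded operator $G$ commutes with $H$ and that $1_O(G-\operatorname{sgn}k)$ is compact.*

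*Then the algebra of differential expressions generated by $k$ and $H_1$ contains no matrix function that tends to zero at infinity and is invertible at some point.*

*Proof.* Let $\delta_\lambda\psi=\lambda^{3/2}\psi(\lambda\,\cdot)$. The operators $\lambda\delta_\lambda k\delta_\lambda^{-1}$ are self-adjoint extensions of one symmetric operator with finite deficiency indices. By von Neumann's parametrization, they converge along some sequence $\lambda\to0$ to an extension $k^0$, in the norm resolvent sense. By Lemma 2.1(c) their signs converge strongly to $G^0=\operatorname{sgn}k^0$. The compactness assumption then gives $\delta_\lambda G\delta_\lambda^{-1}\to G^0$ weakly.

Rescale the commutation relation and pass to the limit. For $\psi\in C_c^\infty(\mathbb R^3\setminus0)$ we get $H_1G^0\psi=G^0H_1\psi$ as distributions on $\mathbb R^3\setminus0$. The same holds for $k$, and hence for the algebra they generate.

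Suppose it contains a function $F$ as described. Take a test function $\psi\neq0$ on whose support $|F^{-1}|\le c$. Then $G^0\psi=F^nG^0F^{-n}\psi$ for all $n$. So $G^0\psi$ vanishes where $|F|\le1/(2c)$, and has bounded support.

One of the vectors $\phi=(1\pm G^0)\psi$ is nonzero. It is supported in some $B(0,R)$ and its spectral measure is carried by a half-line. For a test function $\chi$ supported outside $B(0,R+2)$, the function $\langle\chi,e^{-itk^0}\phi\rangle$ vanishes for $|t|<1$. It is the boundary value of a bounded analytic function in a half-plane, so it vanishes identically.

Thus the cyclic subspace of $\phi$ consists of functions supported in a fixed ball. By Lemma 2.1(b) the resolvent is compact on it, so it contains an eigenfunction. But $k$ is elliptic with analytic coefficients on the connected set $\mathbb R^3\setminus0$. Its eigenfunctions are analytic there and cannot have bounded support. ∎

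**Theorem 3.11 (Furry Picture).** *Let $A$ be a slice with configuration $z$.*

*(a) Suppose all charges in $z$ are at rest, $A_0\to0$ at infinity, and $\nabla A_0$ and its derivatives are square integrable near infinity. Then $H^A$ is self-adjoint on $D_z$, and its negative spectral subspace belongs to $\bar C(A)$.*

*(b) If some charge in $z$ moves, no $V\in\bar C(A)$ reduces any self-adjoint realization of $H^A$.*

Here a realization is a self-adjoint extension of $H^A$ from the test functions supported away from the charges.

*Proof.* (a) The static potential $A$ is admissible and has a static frame with $w=0$, $\Omega=0$. The operator $H=H^A=K+(1-\theta)A_0$ is a bounded, relatively compact perturbation of $K$. Put $P=P(X,0)$ and $P'=P(H,0)$. By (3.1) and (F3), $\Delta=P-P'$ is compact.

Since $X(t)$ is constant, Lemma 3.4, (F2) and the group property give $\|e^{itH}Pe^{-itH}-P\|_2\le C|t|$ for all $t$. Let $d>0$ be the distance between the negative and the nonnegative spectrum of $H$. Take a Schwartz function $\rho$ with $\int\rho=1$ and $\operatorname{supp}\hat\rho\subset(-d,d)$. The average $\int\rho(t)e^{itH}Pe^{-itH}dt$ commutes with $P'$ and equals $P$ modulo $I_2$.

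So $\Delta^2(1-\Delta^2)=[P,P']^*[P,P']$ is trace class. As $\Delta$ is compact, $\Delta\in I_2$.

(b) Place the moving charge at $0$, and suppose $V$ reduces a realization $H$. Lemma 3.10 applies with $G=1-2P_V$ and $H_1=k+v\cdot p$. However,
$$[H_1,k]=-i\,(v\cdot\nabla A_0^{0,v,\nu})\,(1-\alpha\cdot v)$$
tends to zero at infinity and is invertible somewhere. ∎

### 3.4 Gauge Transformations

**Theorem 3.12 (Gauge Covariance).** *Let $A$ be a slice, and let $Y$ be real, smooth and bounded together with its derivatives. Then $e^{iY}C(A)=C(A_0,\vec A+\nabla Y)$.*

*Proof.* As in [DDMS10], we switch the transformation on in time. Let $A=\mathsf A(0)$, and take a smooth real $\eta$ with $\eta=0$ near $-1$ and $\eta=1$ near $0$. The potential $\mathsf A'=(\mathsf A_0-\dot\eta Y,\ \vec{\mathsf A}+\eta\nabla Y)$ is admissible. Uniqueness in Lemma 2.6 gives $e^{iY}=U^{\mathsf A'}(0,-1)\,U^{\mathsf A}(-1,0)$. Apply Theorem 3.2 to both factors. ∎

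## 4 Summary: the Second Quantized Evolution with Point Charges

Theorems 3.2, 3.9, 3.11 and 3.12, together with (F1), give the following.

**Main Results.** *Let $\mathsf A$ be admissible. For example, let it be the Liénard–Wiechert potential of point charges of arbitrary strength as in Lemma 2.3, plus any smooth compactly supported potential.*

1. *There are polarization classes $C(\mathsf A(t))$ that do not depend on the history. Two slices have the same class if and only if their vector potentials agree and their scalar potentials differ by a bounded function.*
2. *Let $\mathcal F_t$ be any Fock space belonging to $C(\mathsf A(t))$. Then $U^{\mathsf A}(t_1,t_0)$ lifts to a unitary map $\mathcal F_{t_0}\to\mathcal F_{t_1}$. The lift is unique up to a phase, so all transition probabilities are well defined.*
3. *Under the decay assumption of Theorem 3.11(a), the Furry polarization at time $t$ is $\approx$-equivalent to the elements of $C(\mathsf A(t))$ if and only if all point charges are at rest at that time.*
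4. *The construction is gauge covariant. For $\mathsf A\in C_c^\infty(\mathbb R^4,\mathbb R^4)$ it reduces to that of [DDMS10].*

The examples of Lemma 2.3 satisfy the decay assumption. For them, start in the Furry vacuum at a time when the nuclei are at rest. The expected number of electrons and positrons in the Furry picture at a later time is the squared $I_2$-distance between the evolved projection and the Furry projection. This number is finite whenever the nuclei are again at rest, and infinite whenever one of them moves. Likewise, if a light Coulomb potential is switched on and off smoothly, the scattering operator lifts to the free Fock space.

We have not treated colliding world lines, time-dependent heavy charges or curved Cauchy surfaces, and we have not fixed the phase. Smoothness away from the world lines is assumed throughout, so the non-smooth bounded potentials also allowed in [DDMS10] are not all covered.

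## References

[BS03] M. Sh. Birman, M. Solomyak. Double operator integrals in a Hilbert space. *Integral Equations Operator Theory* 47 (2003), 131–168.

[BSt19] C. Bär, A. Strohmaier. An index theorem for Lorentzian manifolds with compact spacelike Cauchy boundary. *Amer. J. Math.* 141 (2019), 1421–1455.

[BWW25] D. Baskin, M. Wrochna, J. Wunsch. Singularities of Dirac–Coulomb propagators. arXiv:2507.16085.

[CGT82] J. Cheeger, M. Gromov, M. Taylor. Finite propagation speed, kernel estimates for functions of the Laplace operator, and the geometry of complete Riemannian manifolds. *J. Differential Geom.* 17 (1982), 15–53.

[CSN20] F. Cacciafesta, A.-S. de Suzzoni, D. Noja. A Dirac field interacting with point nuclear dynamics. *Math. Ann.* 376 (2020); arXiv:1709.05317.

[DDMS10] D.-A. Deckert, D. Dürr, F. Merkl, M. Schottenloher. Time evolution of the external field problem in QED. *J. Math. Phys.* 51 (2010), 122301; arXiv:0906.0046.

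[DM16] D.-A. Deckert, F. Merkl. External field QED on Cauchy surfaces for varying electromagnetic fields. *Comm. Math. Phys.* 345 (2016); arXiv:1505.06039.

[FS79] H. Fierz, G. Scharf. Particle interpretation for external field problems in QED. *Helv. Phys. Acta* 52 (1979), 437–453.

[GM19] M. Gallone, A. Michelangeli. Self-adjoint realisations of the Dirac–Coulomb Hamiltonian for heavy nuclei. *Anal. Math. Phys.* 9 (2019); arXiv:1706.00700.

[HR80] G. C. Hegerfeldt, S. N. M. Ruijsenaars. Remarks on causality, localization, and spreading of wave packets. *Phys. Rev. D* 22 (1980), 377–384.

[Kat70] T. Kato. Linear evolution equations of "hyperbolic" type. *J. Fac. Sci. Univ. Tokyo* 17 (1970), 241–258.

[Kla80] M. Klaus. Non-regularity of the Coulomb potential in quantum electrodynamics. *Helv. Phys. Acta* 53 (1980), 36–39.

[KY91] T. Kato, K. Yajima. Dirac equations with moving nuclei. *Ann. Inst. H. Poincaré Phys. Théor.* 54 (1991), 209–221.

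[Lax57] P. D. Lax. Asymptotic solutions of oscillatory initial value problems. *Duke Math. J.* 24 (1957), 627–646.

[Les05] M. Lesch. The uniqueness of the spectral flow on spaces of unbounded self-adjoint Fredholm operators. *Contemp. Math.* 366 (2005), 193–224.

[LM96] E. Langmann, J. Mickelsson. Scattering matrix in external field problems. *J. Math. Phys.* 37 (1996), 3933–3953.

[Paz83] A. Pazy. *Semigroups of Linear Operators and Applications to Partial Differential Equations.* Springer, 1983.

[Rad96] M. J. Radzikowski. Micro-local approach to the Hadamard condition in quantum field theory on curved space-time. *Comm. Math. Phys.* 179 (1996), 529–553.

[Rui77] S. N. M. Ruijsenaars. Charged particles in external fields I, II. *J. Math. Phys.* 18 (1977), 720–737; *Comm. Math. Phys.* 52 (1977), 267–294.

[Sim05] B. Simon. *Trace Ideals and Their Applications*, 2nd ed. AMS, 2005.

[Sjö93] J. Sjöstrand. Projecteurs adiabatiques du point de vue pseudodifférentiel. *C. R. Acad. Sci. Paris Sér. I* 317 (1993), 217–220.

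[SS65] D. Shale, W. F. Stinespring. Spinor representations of infinite orthogonal groups. *J. Math. Mech.* 14 (1965), 315–322.
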